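# Sharp bounds for deposition and annihilation processes on bipartite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that random sequential adsorption with nearest-neighbor blocking has a higher mean density on every finite $d$-regular bipartite graph than on the $d$-regular tree, at every positive time. In particular, the random greedy independent set of such a graph has expected density greater than $\frac12(1-(d-1)^{-2/(d-2)})$, and this constant is best possible. Penrose and Sudbury obtained this bound for graphs whose automorphisms act transitively on directed edges. We also prove that the tree minimizes the survival probability of the annihilation process among vertex-transitive bipartite graphs, which gives a lower bound of $1/4$ for $\mathbb Z^2$.

## 1. Introduction

This paper concerns two irreversible particle systems on a graph. In *blocking random sequential adsorption* (RSA), particles arrive at the sites in random order, and each is accepted unless a neighboring site is already occupied. The final configuration is the random greedy independent set. In the *annihilation process* of O'Hely and Sudbury [8], all sites start occupied and neighbors destroy one another at random times. See [3] for the physical background and [6] for the combinatorial one.

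Both processes can be solved exactly on regular trees. Penrose and Sudbury [9] proved that, for blocking RSA, the tree value is a lower bound on any bipartite graph whose automorphisms act transitively on directed edges. They reported that simulations suggest the same for annihilation on $\mathbb Z^2$, but that their argument produces two inequalities pointing in opposite directions.

Without symmetry, we know of two kinds of bound for blocking RSA on regular graphs. Lauer and Wormald [7] and Gamarnik and Goldberg [4] obtain the tree value up to an error that vanishes as the girth grows. Shearer's induction [11] applies to all triangle-free graphs, but gives a smaller constant. In the equilibrium hard-core model, Davies, Jenssen, Perkins and Roberts [2] proved the analogous comparison with the tree for vertex-transitive bipartite graphs; related results are surveyed in [1].

Here we remove the symmetry assumption from the theorem of Penrose and Sudbury, with no loss in the constant, and we prove the annihilation bound suggested by their simulations. We start from their forward equations and their use of the Harris inequality. One further correlation inequality closes the equations into a system of differential inequalities, which is the same for both processes. On a transitive graph this system can be integrated directly. On a general regular graph individual sites can fall below the tree value, and we control the average by an explicit Lyapunov function.

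## 2. Definitions and main results

### 2.1. Definitions

Graphs $G=(V,E)$ are simple and have bounded degree. We write $\mathcal N(v)$ for the set of neighbors of $v$, and $\partial U$ for the set of sites outside $U$ with a neighbor in $U$. In each process $X_t^G(v)=1$ means that $v$ is occupied at time $t\in[0,1]$, and $X_t^G(v)=0$ that it is vacant.

*Blocking RSA.* All sites start vacant and carry independent uniform times $\tau_v\in(0,1)$. Site $v$ becomes permanently occupied at time $\tau_v$ if none of its neighbors is then occupied.

*The annihilation process.* All sites start occupied, and the edges carry independent uniform times in $(0,1)$. If both ends of an edge are occupied when its time comes, then one of them, chosen by a fair coin, becomes permanently vacant.

On an infinite graph, each process is the almost sure limit of the processes on finite induced subgraphs exhausting $G$ ([9], Proposition 1).

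For $d\ge2$ put
$$\kappa(t)=1+(d-2)t,\qquad \beta(t)=\kappa(t)^{-1/(d-2)},\qquad f_d(t)=\tfrac12\bigl(1-\beta(t)^2\bigr),$$
with $\beta(t)=e^{-t}$ if $d=2$. Then $\kappa\beta^{d-2}=1$, $\beta'=-\beta^{d-1}$ and $f_d'=\beta^d$. On the $d$-regular tree, a site is occupied at time $t$ with probability $f_d(t)$ for blocking RSA, and with probability $\beta(t/2)^d$ for annihilation ([9], Section 4).

### 2.2. Bounds for regular graphs

Our main result is the following.

**Theorem 1.** *Let $d\geq 2$, and let $G$ be a finite $d$-regular bipartite graph. For blocking RSA and $0<t\le1$,*
$$\frac1{|V|}\sum_{v\in V}P[X_t^G(v)=1]>f_d(t).\tag{1}$$
*The infimum of the left side over all such graphs equals $f_d(t)$.*

Shearer's argument [11] averages over the first site chosen, so it bounds the left side of (1) at $t=1$. The two bounds compare as follows (values are rounded down).

| $d$ | 3 | 4 | 5 | 6 |
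|---|---|---|---|---|
| Shearer | 0.340 | 0.298 | 0.268 | 0.244 |
| Theorem 1 | 0.375 | 0.333 | 0.301 | 0.276 |

Bipartiteness cannot be replaced by a lower bound on the girth, and the average over sites cannot be dropped.

**Proposition 2.** *Let $d\ge3$, and consider blocking RSA.*

(i) *On every finite $d$-regular graph of odd girth, the left side of (1) is less than $f_d(t)$ for all small $t>0$.*

(ii) *There is a finite $d$-regular bipartite graph with a site $v$ such that $P[X_t^G(v)=1]<f_d(t)$ for all small $t>0$.*

### 2.3. Bounds for transitive graphs

The next result also covers infinite graphs.

**Theorem 3.** *Let $G$ be a connected vertex-transitive bipartite graph of degree $d\ge2$. Let $v\in V$ and $0<t\le1$.*

(i) *For blocking RSA, $P[X_t^G(v)=1]\ge f_d(t)$, with equality only if $G$ is a tree.*

(ii) *For the annihilation process, $P[X_t^G(v)=1]\ge\beta(t/2)^d$.*

Thus a site survives annihilation with probability at least $1/4$ in $\mathbb Z^2$, where the simulated value quoted in [9] is $0.252$. The bound is $8/27$ for the hexagonal lattice. Part (i) applies, for example, to the square-octagon lattice, which is not edge-transitive.

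### 2.4. Bounds for irregular graphs

**Theorem 4.** *Let $d\ge3$, and let $G$ be a finite bipartite graph with all degrees at most $d$. For blocking RSA and $0<t\le1/2$, the left side of (1) is at least $f_d(t)$. For annihilation and $0<t\le1$,*
$$\frac1{|V|}\sum_{v\in V}\int_0^tP[X_s^G(v)=1]\,ds\ \ge\ \int_0^t\beta(s/2)^d\,ds .$$

REMARK. We conjecture that $\sum_vP[X_t^G(v)=1]\ge\sum_vf_{\deg v}(t)$ for blocking RSA on every finite bipartite graph, where $f_0(t)=t$ and $f_1(t)=t-t^2/2$. We have not proved this, nor the first part of Theorem 4 for $t>1/2$. We also do not know whether the time integral in the second part can be removed.

### 2.5. A forward inequality

For blocking RSA and finite $U\subset V$, let
$$q_U(t)=P[X_t^{G-U}(w)=0\text{ for all }w\in\partial U].$$
For $0\le t<1$ and adjacent $u,v$, put $\eta_v=q_{\{v\}}$ and $\theta_{uv}=q_{\{u,v\}}$.

For annihilation, $0\le t<1/2$ and an edge $e=uv$, put instead
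$$\eta_v(t)=P[X_{2t}^G(v)=1],\qquad \theta_{uv}(t)=P[X_{2t}^{G-e}(u)=X_{2t}^{G-e}(v)=1].$$

In both cases $0<\eta_v\le 1$, $\eta_v(0)=1$, and $\theta_{uv}=\theta_{vu}$ is nonnegative and continuous. Set $p_v(t)=\int_0^t\eta_v(s)\,ds$. For blocking RSA, $p_v(t)=P[X_t^G(v)=1]$.

**Proposition 5.** *For either process on a bipartite graph,*
$$\eta_v'=-\sum_{u\in\mathcal N(v)}\theta_{uv},\qquad (1-p_u-p_v)\,\theta_{uv}\le\eta_u\eta_v .\tag{2}$$

Theorems 1 and 4 will follow from a deterministic comparison theorem for this system.

**Theorem 6.** *Let $d\ge3$ and $0<T\le1$, and let $G$ be a finite graph with all degrees at most $d$. Let $\eta_v:[0,T)\to(0,1]$ and continuous $\theta_{uv}=\theta_{vu}\ge0$ satisfy (2), with $\eta_v(0)=1$ and $p_v(t)=\int_0^t\eta_v$. Put $x=\kappa(t)/(T-t)$ and $A=\frac12(x+1/x)$. Suppose that*
$$\kappa\eta_v\le A\min(1-2p_v,\ \beta^2)\qquad(v\in V,\ 0\le t<T).\tag{3}$$
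*Then $\sum_vp_v(T)\ge|V|f_d(T)$. Equality implies that $p_v=f_d$ on $[0,T]$ for every $v$.*

## 3. Proof of the forward inequality

For blocking RSA, Proposition 2 of [9] states that for finite $S\subset V$,
$$\frac{d}{dt}P[X_t^G=0\text{ on }S]=-\sum_{w\in S}P\bigl[X_t^{G-w}=0\text{ on }(S\cup\mathcal N(w))\setminus\{w\}\bigr].\tag{4}$$
Taking $S=\{v\}$ confirms that $p_v(t)=P[X_t^G(v)=1]$. Taking $S=\partial U$ in $G-U$ gives
$$q_U'=-\sum_{w\in\partial U}q_{U\cup\{w\}} .\tag{5}$$

Following [9], we construct the annihilation process from independent clocks $\tau_{uv}$, one for each ordered pair of neighbors, with distribution function $1-\sqrt{1-t}$. At time $\tau_{uv}$, site $u$, if occupied, makes $v$ vacant. Only the first clock of an edge can have an effect. Its time is uniform and its direction is an independent fair coin, so this is the required process.

Say that $\tau_v$ and $\tau_{vu}$ *belong* to $v$. Let $G$ be finite, with bipartition $V_1,V_2$. For two sets of clock values, write $\tau\preceq\tilde\tau$ if the clocks belonging to $V_1$ are no later in $\tilde\tau$ than in $\tau$, and those belonging to $V_2$ are no earlier. We allow the value $\infty$, and assume that the finite values in each set are distinct. The next lemma is the monotonicity underlying Theorem 5 of [9].

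**Lemma 7.** *For either process, if $\tau\preceq\tilde\tau$, then $X_t\le\tilde X_t$ on $V_1$ and $X_t\ge\tilde X_t$ on $V_2$ for all $t$.*

PROOF. Suppose the conclusion first fails at time $t$. By symmetry we may assume that $X_t(v)=1$ and $\tilde X_t(v)=0$ for some $v\in V_1$.

For blocking RSA, we must have $\tau_v=t$. Then $\tilde\tau_v\le t$, so $v$ was blocked in $\tilde X$ by a neighbor $u$ with $\tilde X_{t-}(u)=1$. Hence $X_{t-}(u)=1$, and $v$ is blocked in $X$, a contradiction.

For annihilation, $v$ must be destroyed in $\tilde X$ at time $t$ by a neighbor $u$ with $\tilde\tau_{uv}=t$ and $\tilde X_{t-}(u)=1$. Then $X_{t-}(u)=1$ and $\tau_{uv}\le t$. So $X_t(v)=0$, again a contradiction. $\square$

The clocks are independent and ties have probability zero. By the Harris inequality [5], two events that are increasing for $\preceq$ are therefore positively correlated, while an increasing and a decreasing event are negatively correlated.

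PROOF OF PROPOSITION 5. It suffices to treat finite $G$, since the inequality and the integrated form of the equation pass to the limit.

For blocking RSA the equation in (2) is a case of (5). For annihilation, the processes on $G$ and $G-e$ agree until the first clock of $e$ rings. So the probability that $u$ destroys $v$ by time $2t$ is $\int_0^t\theta_{uv}$, and the equation follows.

Fix an edge $e=uv$ with $v\in V_1$. We shall define continuous functions $\delta_u,\delta_v\ge0$ such that $c_w(t)=1-\int_0^t\delta_w$ is nonnegative for $w=u,v$, and
$$\theta_{uv}\le\delta_u\delta_v,\qquad\eta_v\ge c_u\delta_v,\qquad\eta_u\ge c_v\delta_u .\tag{6}$$
These give $(c_uc_v)'\ge-\eta_u-\eta_v$, so $c_uc_v\ge1-p_u-p_v$. Hence
$$(1-p_u-p_v)\theta_{uv}\le c_uc_v\delta_u\delta_v\le\eta_u\eta_v,$$
as required. By symmetry, we need only prove the first two inequalities in (6).

*Blocking RSA.* Let $D_v$ be the event that $\mathcal N(v)\setminus\{u\}$ is vacant at time $t$ in $G-\{u,v\}$. Let $\delta_v=P[D_v]$, and define $D_u,\delta_u$ in the same way. The event $D_v$ is increasing and $D_u$ is decreasing, so $\theta_{uv}=P[D_u\cap D_v]\le\delta_u\delta_v$.

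The event $B=\{X_t^{G-v}(u)=0\}$ is increasing, and has probability $c_u$ by (4). On $B$, the processes on $G-v$ and $G-\{u,v\}$ agree up to time $t$. Thus $\eta_v=P[B\cap D_v]\ge c_u\delta_v$. This last step is the argument for (68) in [9].

*Annihilation.* For $w=u,v$, let $D_w=\{X_{2t}^{G-e}(w)=1\}$ and $\delta_w=P[D_w]$. Again $D_v$ is increasing, $D_u$ is decreasing, and $\theta_{uv}\le\delta_u\delta_v$.

Let $B$ be the complement of the event
$$\{\tau_{uv}\le2t,\ \ \tau_{uv}<\tau_{vu},\ \ X^{G-e}_{\tau_{uv}}(u)=1\}.$$
Then $B$ is increasing and $P[B]=c_u$. On $B$, the clock $\tau_{uv}$ has no effect in $G$ up to time $2t$, so we may set it to $\infty$. The process on $G-e$ is obtained by setting $\tau_{vu}=\infty$ as well. By Lemma 7, $B\cap D_v$ therefore implies $X_{2t}^G(v)=1$. Hence $\eta_v\ge c_u\delta_v$. $\square$

## 4. Small times and transitive graphs

In a $d$-regular graph, every finite connected set $U$ satisfies $|\partial U|\le(d-2)|U|+2$. Call $U$ *deficient* if this inequality is strict. This happens exactly when $U$ contains a cycle, or some site outside $U$ has two neighbors in $U$.

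**Lemma 8.** *Consider blocking RSA on a $d$-regular graph. If the smallest deficient set containing $v$ has $m$ elements, then for some $c>0$,*
$$p_v(t)-f_d(t)=(-1)^{m+1}c\,t^{m+1}+O(t^{m+2})\qquad(t\downarrow0).$$

PROOF. By (5), $(-1)^i\eta_v^{(i)}(0)$ counts the ways to enlarge $\{v\}$ by $i$ successive additions of a site from the current boundary. Also,
$$(-1)^if_d^{(i+1)}(0)=\prod_{l=1}^i\bigl((d-2)l+2\bigr).$$
The two numbers agree for $i<m$, and the first is strictly smaller for $i=m$. $\square$

If $G$ has girth $g$, then $m\ge g-1$ for every $v$, with equality when $v$ lies on a shortest cycle.

PROOF OF PROPOSITION 2. Part (i) follows from Lemma 8 by summing over $v$, since $g-1$ is even.

For (ii), take a finite $d$-regular bipartite graph of girth at least $6$, such as the bipartite double cover of a graph from [10]. Delete an edge $v_1v_2$ from it, delete an edge $w_1w_2$ from a disjoint copy of $K_{d,d}$, and add the edges $v_1w_1$ and $v_2w_2$. The result is $d$-regular and bipartite.

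No $4$-cycle passes through $v_1$, so $m\ge4$ at $v_1$. However, $w_1$ lies on a $4$-cycle. The set consisting of $v_1$, $w_1$ and the two neighbors of $w_1$ on that cycle is deficient. Thus $m=4$, and Lemma 8 applies. $\square$

PROOF OF THEOREM 3. The functions $\eta=\eta_v$ and $z=1-2p_v$ do not depend on $v$. For blocking RSA, $z$ is the probability that two adjacent sites are both vacant, so $z\geq(1-t)^2$. For annihilation, $z\ge1-2t$. In each case $z>0$ on the time interval of Section 2.5, and (2) gives
$$\varphi:=\eta'/\eta+d\eta/z\ge0 .$$

(i) We have $(z/\eta)'=d-2-z\varphi/\eta\le d-2$, so $z/\eta\le\kappa$. Therefore
$$(\log z)'=-2\eta/z\le-2/\kappa=(\log\beta^2)'.$$
So $z/\beta^2$ is nonincreasing, which proves the bound. If $G$ has a cycle, then its girth is even and $v$ lies on a shortest cycle. By Lemma 8, $z/\beta^2<1$ for small $t>0$, and hence for all $t>0$.

(ii) Fix $T\in(0,1/2]$, and for $t<T$ put $y=(T-t)\eta/z$. Since $\eta\le1$ and $z\ge1-2t$, we have $0\le y\le1/2$. Also $y'=y\varphi-\kappa(y)\eta/z$. Hence
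$$\frac{d}{dt}\log\bigl(\eta\,\beta(y)^d\bigr)=\varphi-\frac{d\eta}{z}-\frac{d\,y'}{\kappa(y)}=\frac{(1-2y)\varphi}{\kappa(y)}\ge0 .$$
Thus $\eta(t)\ge\eta(t)\beta(y)^d\ge\beta(T)^d$, and we let $t\uparrow T$. $\square$

## 5. Proof of the comparison theorem

Throughout this section $k=d-1\ge2$ and $j=d+1\ge4$. For $x>1$, put $r=x-1$ and define
$$A=1+\frac{r^2}{2x},\qquad \ell=\frac8{xr},\qquad\gamma=\frac{r^2}{2(x+3)},\qquad N=j\Bigl(1+\frac4x\Bigr),$$
$$\Lambda=2d+3r+\frac kr,\qquad 2C=6j+2+\frac{4j^2+4j-48}{x}+k^2\ell\Bigl(2+\frac1r\Bigr).$$
This $A$ is the one in Theorem 6. For $b,h>0$, write
$$\nu=1-b,\qquad L=\log h,\qquad\Phi=h-1-\log h\ge0 .$$

We need one elementary inequality, which is proved in Section 5.2.

**Lemma 9.** *If $x>1$, $h\le Ab$ and $1/b-1\le\gamma/j$, then*
$$I:=\bigl[(x+\ell\Lambda)b+(1+\ell)\nu-2d\ell\bigr]\Phi-(1+\ell)(h-1)L-N\nu(h-1)+C\nu^2\ \ge\ 0 .$$

### 5.1. The Lyapunov function

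PROOF OF THEOREM 6. Let $x=\kappa/(T-t)$, which exceeds $1$ for $0<t<T$. A dot denotes $\kappa\,d/dt$. Then
$$\dot\beta=-\beta,\qquad \dot x=x(r+k),\qquad (T-t)^{\displaystyle\cdot}=-x(T-t).$$

*Step 1: normalized variables.* By (3), $z_v:=1-2p_v>0$. Define
$$b_v=\frac{\sqrt{z_v}}\beta,\qquad h_v=\frac{\eta_v}{\beta^db_v},\qquad\chi_{uv}=\frac{\theta_{uv}\sqrt{z_uz_v}}{\eta_u\eta_v}.$$
On the tree all of these equal $1$. Since $\sqrt{z_uz_v}\le1-p_u-p_v$, the inequality in (2) gives $\chi_{uv}\le1$. Condition (3) says that $h_v/b_v\le A$ and $h_vb_v\le A$, so also $h_v\le A$. Differentiating, and using the equation in (2), we get
$$\dot b_v=b_v-h_v,\qquad b_v\dot L_v=kb_v+h_v-\sum_{u\in\mathcal N(v)}\chi_{uv}h_u .\tag{7}$$
Below, an unlabeled sum runs over $v\in V$, and we omit the subscript $v$.

*Step 2: a lower bound for $b$.* We claim that
$$\omega:=1/b-1\le\gamma/j.\tag{8}$$
By (7), $\dot\omega=(1+\omega)(h/b-1)\le(1+\omega)(A-1)$, and $\omega(0)=0$. By Gronwall's inequality it suffices to show that $\dot\gamma\ge(j+\gamma)(A-1)$. Since $d\gamma/dx=r(x+7)/(2(x+3)^2)$, this is equivalent to
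$$x^2(x+7)(x+j-3)-(j+\gamma)\,r\,(x+3)^2\ge0 .$$
With $w=x-2\ge-1$, the left side equals
$$(j-4)(2x^2-3x+9)+\tfrac12w^4+8w^3+26w^2+8w+\tfrac{11}2 .$$
This is at least $18w^2+8w+\frac{11}2$, which is positive.

*Step 3: three sums.* Put
$$\Psi=\sum\frac{p-f_d}{\beta^d}=\sum\frac{\kappa(1-b^2)}2,\qquad Q=\sum(bL+k\nu),\qquad K=\sum\Bigl(b\Phi+\frac{k\nu^2}2\Bigr).$$
Our goal is $\Psi(T)\ge0$. The slack in the system is measured by
$$F=\sum_{uv\in E}(1-\chi_{uv})(h_u+h_v)+\sum_v(d-\deg v)h_v\ \ge\ 0 .$$
From (7),
$$\frac{d\Psi}{dt}=\sum\Bigl[\frac{(d-2)(1-b^2)}2+b(h-b)\Bigr]=Q+\sum\Bigl[b\Phi-\frac{d\nu^2}2\Bigr],\tag{9}$$
$$\dot Q=F-\sum(h-b)L,\tag{10}$$
and
$$\dot K=\sum\bigl[(h-1)L-\nu\Phi+k\nu^2\bigr]+\sum_v(h_v-1)\Bigl(d-\sum_{u\in\mathcal N(v)}\chi_{uv}h_u\Bigr).$$

In the last sum, the $d-\deg v$ missing edges at $v$ contribute
$$(d-\deg v)(h_v-1)\le(A-1)(d-\deg v)h_v.$$
An edge $uv$ contributes
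$$-2(h_u-1)(h_v-1)+(1-\chi_{uv})\bigl[h_u(h_v-1)+h_v(h_u-1)\bigr].$$
The square bracket is at most $(A-1)(h_u+h_v)$. Moreover,
$$\Phi_u+\Phi_v+(h_u-1)(h_v-1)=h_uh_v-1-\log(h_uh_v)\ge0 .$$
Consequently,
$$\dot K\le\sum\bigl[(h-1)L+(2d-\nu)\Phi+k\nu^2\bigr]+(A-1)F.\tag{11}$$

*Step 4: monotonicity.* Define
$$W=\Psi+(T-t)\Bigl[Q-\ell K-\frac{N-1}2\sum\nu^2\Bigr].$$
The formula for $\dot x$ gives
$$x\ell-\dot\ell=\ell\Lambda,\qquad x(N-j)-\dot N-2(N-1)+k\ell(\Lambda-2)=2C.\tag{12}$$
By (7) and (9),
$$\frac{\dot W}{T-t}=x\sum b\Phi+\ell\Lambda K+\frac{x(N-j)-\dot N}2\sum\nu^2+\dot Q-\ell\dot K-(N-1)\sum\nu(h-b).$$
Insert (10) and (11), and use $h-b=h-1+\nu$ and $\nu L=\nu(h-1)-\nu\Phi$. With (12), this gives
$$\frac{\dot W}{T-t}\ge\sum_vI_v+\bigl(1-\ell(A-1)\bigr)F,$$
where $I_v$ is the expression in Lemma 9 evaluated at $(b_v,h_v)$. That lemma applies by Step 1 and (8). Also $1-\ell(A-1)=(1-2/x)^2$. Therefore
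$$\dot W\ge(T-t)(1-2/x)^2F\ge0.\tag{13}$$

*Step 5: the endpoints.* As $t\downarrow0$, both $b-1$ and $h-1$ are $O(t)$. So $K=O(t^2)$, while $\ell=O(1/t)$, and hence $W\to0$.

At the other end, $W\le\Psi+(T-t)Q$. Here $Q\le\sum(bh+k)$ is bounded above, because $bh=\eta/\beta^d$. Integrating (13), we obtain
$$\Psi(T)\ge\int_0^T(T-t)(1-2/x)^2F\,\frac{dt}{\kappa}\ge0 .$$

If $\Psi(T)=0$, then $F\equiv0$, since $F$ is continuous and $x=2$ at most once. So $G$ is $d$-regular and $\chi\equiv1$. Then (7) is a locally Lipschitz system of differential equations, whose unique solution from $b=h=1$ is constant. Hence $p_v=f_d$ for all $v$. $\square$

### 5.2. Proof of Lemma 9

Let $Y=(x+\ell\Lambda)b+(1+\ell-N)\nu-2d\ell$. Since $h-1=\Phi+L$,
$$I=Y\Phi-(1+\ell)(h-1)L-N\nu L+C\nu^2 .$$
We shall show that $C>0$, and that every $b>0$ with $\omega=1/b-1\le\gamma/j$ satisfies
$$Y-2(1+\ell)\ge\frac{N^2}{2C},\qquad Y\ge(1+\ell)\frac{11+Ab}4 .\tag{14}$$

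*Deduction of the lemma from (14).* Suppose first that $h\ge1$, so that $L\ge0$. Then
$$Y\Phi-(1+\ell)(h-1)L=\sum_{n\ge2}\bigl(Y-(1+\ell)n\bigr)\frac{L^n}{n!}.$$
For integers $i\ge1$ we have $24i\le(i+1)(i+2)(i+3)$. Hence
$$\sum_{n\ge3}(n-3)\frac{L^n}{n!}\le\frac{L^3}{24}(h-1)\le\frac{h-1}4\sum_{n\ge3}\frac{L^n}{n!}.$$
By the second inequality in (14) and $h\le Ab$, the terms with $n\ge3$ have a nonnegative sum. The first inequality then gives
$$I\ge \frac{N^2L^2}{4C}-N\nu L+C\nu^2\ge0.$$

Suppose next that $h<1$. Then $(h-1)L\le2\Phi$ and $\Phi\ge(h-1)^2/2$. The bracket in the definition of $I$ equals $Y+N\nu$. For $b\le1$ it is at least $Y$. It is increasing in $b$, so for $b>1$ it is at least the value of $Y$ at $b=1$. In both cases (14) gives
$$I\ge \frac{N^2(h-1)^2}{4C}-N\nu(h-1)+C\nu^2\ge0.$$

*Two estimates.* Note that $\gamma\le x/2$. First,
$$\gamma\Bigl(\frac54+\frac4x+2\ell\Bigr)=\frac{5x}8-\frac98+\frac{8x-6}{x(x+3)}\le R:=\frac{5x}8-\frac98+\frac8x .\tag{15}$$
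Second, we claim that $C>0$ and
$$\Bigl(1+\frac\gamma j\Bigr)\frac{N^2}{2C}\le\frac x4+1+\frac4x .\tag{16}$$
With $S=x^2+4x+16$, this amounts to $2C\ge j(j+\gamma)(4/x+16/S)$. We have $j^2=k^2-4+4j$, $S\ge xr$ and $(8x+64)/S\le7/2$. So
$$j(j+\gamma)\Bigl(\frac4x+\frac{16}S\Bigr)\le\frac{4j^2}x+2j+\frac{16(k^2-4)}S+\frac{j(8x+64)}S\le\frac{4j^2}x+\frac{11j}2+\frac{16(k^2-4)}{xr}.$$
On the other hand,
$$2C\ge6j+2+\frac{4j^2-32}x+\frac{16k^2}{xr}.$$
The difference is at least
$$4-\frac{32}x+\frac{64}{xr}=\frac4x\Bigl(r+\frac{16}r-7\Bigr)>0,$$
which proves (16).

*Proof of (14).* Using $1/b=1+\omega$, we have
$$\frac Yb=x+\frac{24}x+\frac{k\ell}r-\omega\bigl(N-1+(2d-1)\ell\bigr).$$
After division by $b$, the left side minus the right side of the first inequality in (14) is
$$x+\frac{24}x-2+\ell\Bigl(\frac kr-2\Bigr)-\omega\bigl(N+1+(2d+1)\ell\bigr)-(1+\omega)\frac{N^2}{2C}.$$
This decreases in $\omega$, so we may take $\omega=\gamma/j$. Since $k\ge2$ and $(r-2)^2\ge0$, we have $\ell(k/r-2)\ge-4/x$. By (15), (16) and $j\geq4$, the expression is at least
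$$x+\frac{20}x-2-R-\Bigl(\frac x4+1+\frac4x\Bigr)=\frac x8+\frac8x-\frac{15}8\ge2-\frac{15}8>0 .$$

For the second inequality in (14), the corresponding difference is
$$x+\frac{24}x-3+\ell\Bigl(\frac kr-3\Bigr)-(1+\ell)\frac{A-1}4-\omega\Bigl(N+\frac74+\Bigl(2d+\frac74\Bigr)\ell\Bigr).$$
Here $\ell(k/r-3)\ge-9/x$, because $k\ge2$ and $(3r-4)^2\ge0$. Next, $(1+\ell)(A-1)/4\le x/8+1/x$. By (15), the last quantity subtracted is at most $R+3\gamma/16\le R+3x/32$. So the difference is at least
$$\frac{5x}{32}+\frac6x-\frac{15}8\ge\frac{\sqrt{15}}2-\frac{15}8>0 .\qquad\square$$

## 6. Proof of bounds for finite graphs

PROOF OF THEOREM 1. If $d=2$, the components of $G$ are even cycles, and (1) follows from Theorem 3. Let $d\ge3$ and $T\in(0,1]$. We verify (3), with $k=d-1$ as before.

The set $\partial\{u,v\}$ has at most $2k$ sites, and it is vacant if no particle has yet arrived there. So $\theta_{uv}\ge(1-t)^{2k}$. Put $w=(1-t)^{2k+1}$. Integrating the equation in (2) twice gives
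$$\eta_v\le\eta^+:=\frac{k+(k+1)w}{2k+1},\qquad1-2p_v\ge z^+:=\frac{(1-t)(2k+w)}{2k+1}.$$
Since $\beta\ge1-t$, we have $f_d''=-d\beta^{2k}\le-d(1-t)^{2k}$. The same integration therefore gives $\beta^2\ge z^+$.

Let $s=t/(1-t)$ and $x_1=\kappa/(1-t)=1+ks$. Then
$$1/w=(1+s)^{2k+1}\ge1+(2k+1)s+k(2k+1)s^2,$$
and so
$$\frac{2k+w}{(2k+1)w}\ge1+2ks+2k^2s^2\ge x_1^2 .$$
Since $1\le x_1\le x$, it follows that
$$\frac{\kappa\eta^+}{z^+}=\frac{x_1}2\Bigl(1+\frac{(2k+1)w}{2k+w}\Bigr)\le\frac12\Bigl(x_1+\frac1{x_1}\Bigr)\le A .$$
This proves (3). Proposition 5 and Theorem 6 now give the weak form of (1) at time $T$. Equality would force $p_v=f_d$ on $[0,T]$ for every $v$. This contradicts Lemma 8, because $G$ contains a cycle.

For the last assertion, take $d$-regular graphs with girth tending to infinity [10], and pass to their bipartite double covers. The state of a site is determined by the clocks within distance $m$, unless a path of length $m$ starting there has decreasing times. That event has probability at most $d^m/m!$. So the densities converge to the tree value $f_d(t)$, as in [4, 7]. $\square$

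PROOF OF THEOREM 4. Let $T\le1/2$, and consider either process. Since $\eta_v\le1$ and $f_d'\le1$,
$$\min(1-2p_v,\beta^2)\ge1-2t\ge2(T-t).$$
Also $\kappa\eta_v\le x(T-t)\le2A(T-t)$. Hence (3) holds, and Theorem 6 gives $\sum_vp_v(T)\ge|V|f_d(T)$. For blocking RSA this is the assertion. For annihilation, take $T=t/2$ and note that $2p_v(t/2)=\int_0^tP[X_s^G(v)=1]\,ds$. $\square$
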